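# Gauge thresholds, Kähler metrics and gauge kinetic functions for D6-branes on arbitrary toroidal orbifolds

Claude

*Autonomous unpublished manuscript*

### – Beyond factorisation –

**Abstract.** We compute the one-loop gauge thresholds of supersymmetric D6-branes in type IIA toroidal orientifolds in closed form, without assuming that the lattice, the branes or the orbifold group factorise. The group may be non-Abelian, and the crosscaps may carry twisted charge. We then match the result to ${\cal N}=1$ supergravity, including its dependence on brane positions and Wilson lines. One formula gives the Kähler metrics of all charged matter, and the one-loop gauge kinetic function is a finite sum of logarithms of theta and eta functions. The remaining non-holomorphic terms form a shift of the closed string moduli that is common to all gauge factors, plus an explicit remainder that vanishes when the brane displacements preserve linear equivalence. On factorisable tori the result removes the non-holomorphic terms previously assigned to the gauge kinetic function. It also gives the Möbius strip threshold on tilted tori for all displacements and Wilson lines. We work out global examples on $T^6/\mathbb Z_7$ and $T^6/A_4$.

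## 1 Introduction

One-loop gauge couplings are among the few quantities of chiral D-brane vacua that can be computed exactly in $\alpha'$. They enter gauge unification and the prefactors of non-perturbative superpotentials. For intersecting D6-branes they were obtained on the factorisable six-torus in [2], for rigid branes on $T^6/\mathbb Z_2\times\mathbb Z_2$ in [3], and for fractional branes on $T^6/\mathbb Z_{2N}$ in [4]. Honecker [1] extended these results to the factorisable $\mathbb Z_N$ and $\mathbb Z_2\times\mathbb Z_{2M}$ orbifolds. She extracted Kähler metrics and gauge kinetic functions from them by means of the Kaplunovsky–Louis formula [5]. Three problems have remained.

The first is factorisation, which [1] leaves open. Thresholds with oblique fluxes are known on the torus itself [6]. A non-factorisable $\mathbb Z_4$ orientifold was treated in [7] by rewriting it as a factorised one with a shift symmetry. That method needs a common splitting into three planes, which does not exist for oblique branes or for irreducible non-Abelian groups.

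The second is holomorphy. The gauge kinetic functions of [1] contain terms linear in the intersection angles and, for some branes, logarithms of radii. These are not real parts of holomorphic functions. For $\mathbb Z_2\times\mathbb Z_2$ it was proposed in [3] to absorb the angles into the twisted moduli, but [1] argues that such redefinitions fail for general orbifolds and at vanishing angles.

The third is the Möbius strip on tilted tori. A sign that depends on the displacement and the Wilson line was conjectured from consistency of the massless spectrum [8]. To our knowledge the corresponding threshold has not been derived.

This article solves the three problems for arbitrary flat special Lagrangian branes and arbitrary finite orbifold groups. The main results are the threshold (2.17) and its supergravity decomposition (3.7)–(3.11).

Several ingredients are taken from earlier work. The description of thresholds by a supersymmetric index and by analytic torsion goes back to [9]. The use of tadpole cancellation to rearrange angle-dependent terms is due to [2,3]. The dependence of matter metrics and closed string coordinates on open string moduli was found for factorisable models in [10,11].

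Section 2 computes the thresholds and section 3 matches them to supergravity. Section 4 returns to factorisable tori, section 5 treats two backgrounds that do not factorise, and section 6 concludes. The proper time integrals are evaluated in appendix A.

## 2 Gauge thresholds without factorisation

### 2.1 Geometry, fixed cycles and RR tadpoles

**Background.** We set $4\pi^2\alpha'=1$. Let $T^6=\mathbb C^3/\Lambda_6$ have an arbitrary lattice, Kähler form $\omega(x,x')={\rm Im}(\bar x\cdot x')$, holomorphic three-form $\Omega_3$ and constant $B$-field. A finite orientifold group $P$ acts by affine isometries.

The elements $g$ of its index-two subgroup $G$ have linear parts in $SU(3)$ and preserve $B$. The other elements $h$ send $(\omega,B,\Omega_3)$ to $(-\omega,-B,\bar\Omega_3)$ and are accompanied by worldsheet parity. We do not require $h^2=1$.

**Branes.** We work on the covering torus and count image stacks separately. Stack $a$ wraps a flat three-torus $\Pi_a$ calibrated by ${\rm Re}\,\Omega_3$, with tangent plane $L_a$ and $B|_{L_a}=0$. Its Chan–Paton bundle $E_a$ is a flat line bundle tensored with $\mathbb C^{N_a}$. Distinct stacks differ in the torus or in the line bundle. The action of $P$ on the bundles may be projective, which includes discrete torsion and exotic O6-planes.

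We consider a simply connected family of such configurations with fixed discrete data and fixed massless spectrum. In lattice coordinates the planes $L_a$ are constant. Relative to one member of the family, stack $a$ is displaced by a vector $x_a$ and its Wilson line is shifted by $A_a$. We choose the $x_a$ equivariantly under $P$. The holomorphic variables are the periods of $B+i\omega$ and

$$z_a(\ell)=A_a(\ell)+(B+i\omega)(\ell,x_a),\qquad \ell\in\Lambda_6\cap L_a. \tag{2.1}$$

**Angles.** For two Lagrangian planes $L,L'\subset\mathbb C^n$ there is an orthonormal basis $e_j$ of $L$ such that $L'=UL$, where $Ue_j=e^{i\pi\theta_j}e_j$ and $0\le\theta_j<1$. The basis depends on the pair. For the pair $(L_a,L_b)$ we call these angles $\phi_j$. Supersymmetry gives $\sum_j\phi_j\in\mathbb Z$.

**Fixed cycles.** Let $F$ be a component of the fixed locus of $g\in G$, with $F=T^6$ for $g=1$. Let ${\cal C}_F$ consist of

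- the *brane cycles*, which are the components of $\Pi_a\cap F$ for all stacks with $ga=a$;
- the *crosscap cycles*, which are the components in $F$ of the fixed loci of all $h$ with $h^2=g$.

An element $g$ that preserves a brane acts on $L_a$ as a rotation in $SO(3)$, say by $2\pi v_g$. Hence every $F$ containing a brane cycle has complex dimension $n=3$ or $n=1$, and each $c\in{\cal C}_F$ is a flat Lagrangian torus in $F$. We orient $c$ by the calibration if $n=3$ and arbitrarily if $n=1$.

In coordinates $z_j$ adapted to $c$, its Poincaré dual is $[c]=\frac{{\rm Vol}\,c}{{\rm Vol}\,F}\bigwedge_j{\rm Im}\,dz_j$. Put $\langle\alpha,\alpha'\rangle=(-1)^{(n-1)/2}\int_F\alpha\wedge\alpha'$. Let $\theta_j$ be the angles from $c$ to $c'$, and let $\varepsilon_{cc'}=\pm1$ be the orientation of $c'$ relative to $Uc$. With $V_{cc'}=\varepsilon_{cc'}{\rm Vol}\,c\;{\rm Vol}\,c'/{\rm Vol}\,F$, evaluation in the basis $e_j$ gives

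$$c\cdot c'\equiv\langle[c],[c']\rangle=V_{cc'}\prod_j\sin\pi\theta_j, \tag{2.2}$$

$$\kappa_{cc'}(x,x')\equiv\langle\iota_x[c],\,\omega\wedge\iota_{x'}[c']\rangle=V_{cc'}\sum_j{\rm Im}(x_j)\,{\rm Im}(e^{-i\pi\theta_j}x'_j)\prod_{i\ne j}\sin\pi\theta_i. \tag{2.3}$$

Both expressions are bilinear in $[c]$ and $[c']$, and $\kappa_{cc'}(x,x')=\kappa_{c'c}(x',x)$. The trace of $\kappa_{cc'}$ over the tangent space of $F$ is

$${\rm tr}\,\kappa_{cc'}=V_{cc'}\sum_j\cos\pi\theta_j\prod_{i\ne j}\sin\pi\theta_i .$$

**Charges.** Let $Q$ be a gauge generator. A brane cycle on stack $a$ carries the weights $\chi_k(c)=\pm{\rm tr}(gQ^k)$, $k=0,1,2$, and the displacement $x_c=x_a$. The trace is over the fibre of $E_a$ at $c$, and the sign is tied to the orientation of $c$.

A crosscap cycle has $\chi_1=\chi_2=0$ and $x_c=0$. Its weight $\chi_0$ is its RR charge, which is $-4$ for an ordinary O6-plane. We impose

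$$\sum_{c\in{\cal C}_F}\chi_0(c)\,[c]=0,\qquad\sum_{c\in{\cal C}_F}\chi_1(c)\,[c]=0\qquad\text{for all }(g,F). \tag{2.4}$$

The first equation is bulk and twisted RR tadpole cancellation. The second is automatic for $SU$, $SO$ and $USp$ factors. For a $U(1)$ it states the absence of a Stückelberg mass.

### 2.2 The threshold amplitudes

A *sector* is a homotopy class of strings from $\Pi_a$ to $\Pi_b$. Let $D=L_a\cap L_b$. The shortest strings of a sector have a common stretching vector $w\in iD$ and form a torus $M=D/(D\cap\Lambda_6)$.

The fluctuations are $\xi(s)=e^{i\pi\lambda s}e_j$, with $0\le s\le1$ and $\lambda\in\mathbb Z+\phi_j$. In the internal Ramond sector, each $\lambda\ne0$ gives one bosonic and one fermionic oscillator of frequency $|\lambda|$. The zero modes give differential forms on $M$ with momentum $2\pi k$. The Hamiltonian $H=\alpha'({\rm mass})^2$ and the worldsheet $U(1)$ charge $p$ are

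$$H=|k|^2+|w|^2+N_{\rm osc},\qquad p=\sum_j\phi_j+(\text{form degree})+\sum_{\text{excited fermions}}{\rm sgn}\,\lambda .$$

After the projection by $P$, massless states with $p=0$ describe vector multiplets and those with $p=1$ describe chiral multiplets. Their conjugates have $p=3$ and $p=2$.

An element $g$ acts on strings by $\xi(s)\mapsto g\xi(s)$, and an element $h$ by $\xi(s)\mapsto h\xi(1-s)$. We call $(\gamma,a,b)$ a *triple* if $\gamma\in P$ maps the $ab$ strings to themselves. We set $m=1$ for $\gamma=g$ (annulus) and $m=2$ for $\gamma=h$ (Möbius strip).

Evaluating at $s=0$ shows that $\gamma$ acts on the modes with $\lambda=l+\phi_j$ by

$$r=g|_{L_a}\quad(m=1),\qquad\qquad(-1)^l\,r\ \text{ with }\ r=hU|_{L_a}\quad(m=2). \tag{2.5}$$

The orthogonal matrix $r$ preserves the eigenspaces of the angles. We denote the joint eigenvalues by $(\phi_j,e^{2\pi iv_j})$.

We use two standard results. The first is the outcome of the background field method after the sum over spin structures, in its index form [2,9]:

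$$\frac{16\pi^2}{g_Q^2(\mu)}-\frac{16\pi^2}{g^2_{Q,\rm tree}}=\frac1{|P|}\sum_{(\gamma,a,b)}\int\frac{dt}t\,{\cal B}_{\gamma,ab}(t)\equiv b_Q\ln\frac{M_s^2}{\mu^2}+\Delta_Q, \tag{2.6}$$

$${\cal B}_{\gamma,ab}={\rm Tr}_{ab}\Big[\gamma\,Q^2(-1)^p\big(p-\tfrac32\big)\,q^H\Big],\qquad q=e^{-2\pi t}.$$

The massless states give $b_Q=-3C({\rm Adj})+\sum C(R)$, where $C(R)={\rm tr}_RQ^2$. All integrals end at $t=e^{-\gamma_E}M_s^2/\mu^2$, with $M_s^2=1/2\pi\alpha'$. They start at $t=t_0/m^2$, which is a common cutoff on the length of the closed string tube.

The second is the factorisation of the Witten index into RR charges [12]. A string fixed by $g$ is a path in some $F$ between brane cycles $c$ and $c'$. A string fixed by $h$ is determined by its first half, which is a path in some $F$ from a brane cycle $c$ to a crosscap cycle $c'$. The vacuum at such a string contributes $\varepsilon_{cc'}W_{cc'}$ to ${\rm Tr}\,\gamma Q^2(-1)^p$, where

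$$W_{cc'}=\begin{cases}\bar\chi_2(c)\chi_0(c')-2\bar\chi_1(c)\chi_1(c')+\bar\chi_0(c)\chi_2(c'),&m=1,\\[2pt]\bar\chi_2(c)\chi_0(c'),&m=2.\end{cases} \tag{2.7}$$

At a vanishing angle this applies to the state of form degree zero, which is the limit of the vacuum as $\theta_j\to0^+$. For $\mathbb Z_2$ twists, (2.7) is the usual rule for intersecting exceptional three-cycles.

To evaluate ${\cal B}$ we insert $y^{p-3/2}$ and differentiate at $y=1$. An oscillator pair with $\gamma$-eigenvalue $u$, and the fermionic zero modes, contribute respectively

$$\frac{1-y^{{\rm sgn}\lambda}\,u\,q^{|\lambda|}}{1-u\,q^{|\lambda|}}\qquad\text{and}\qquad y^{-\dim D/2}\,{\det}_D(1-yr). \tag{2.8}$$

The first factor equals one at $y=1$. The second has a zero of order $d$, the dimension of the $r$-invariant subspace of $D$. This $d$ is also the number of vanishing angles $\theta_j$. Triples with $d\ge2$ therefore do not contribute.

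### 2.3 Triples with $d=0$

Both $k$ and $-iw$ transform by $r$, so only $k=w=0$ contributes. By the Lefschetz formula on $M$ and (2.7), the massless states have index

$$I_{\gamma,ab}={\rm Tr}_{\rm massless}\big[\gamma Q^2(-1)^p\big]=\sum_{(c,c')}W_{cc'}\;c\cdot c'. \tag{2.9}$$

Here and below, $(c,c')$ runs over the pairs belonging to the triple.

Directions with $\phi_j=0$ drop out of the logarithmic derivative of (2.8). Their modes $\lambda$ and $-\lambda$ cancel. Their zero modes give $-\frac12-\frac u{1-u}$, which is imaginary and sums to zero because $r$ is real. For the same reason we may take real parts in the other directions. Define

$$Y(\phi,v;t)=\phi-\tfrac12-\sum_{\lambda\in\mathbb Z+\phi}\ \sum_{k\ge1}{\rm sgn}(\lambda)\cos(2\pi kv)\,q^{k|\lambda|}.$$

Separating even and odd $l$ in (2.5) for the Möbius strip, we obtain

$${\cal B}_{\gamma,ab}=I_{\gamma,ab}\sum_{\phi_j\ne0}\begin{cases}Y(\phi_j,v_j;t),&m=1,\\[2pt]Y(\tfrac{\phi_j}2,v_j;2t)+Y(\tfrac{1+\phi_j}2,v_j+\tfrac12;2t),&m=2.\end{cases} \tag{2.10}$$

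By appendix A, the finite part of the integral of each summand is $\frac12\ln\hat\Gamma(\phi_j)+E_m(\phi_j,v_j)$, where $\hat\Gamma(\phi)=\Gamma(\phi)/\Gamma(1-\phi)$ and

$$E_1=\tfrac12\big(\phi-\tfrac12\big)\ln\delta(v),\qquad E_2=\tfrac14\big[(\phi-1)\ln\delta(v)+\phi\ln\delta(v+\tfrac12)\big]. \tag{2.11}$$

The periodic function $\delta$ is defined by $\delta(0)=1$ and $\ln\delta(v)=2\psi(1)-\psi(v)-\psi(1-v)$ for $0<v<1$. It is familiar from twist field correlators [13]. For twists of order $2,3,4,6$ it equals $16,27,64,432$.

As $t\to0$, the function $Y(\phi,v;t)$ has the pole $-\cot(\pi\phi)/2t$ if $v\in\mathbb Z$, and no pole otherwise. In the terms of (2.10) that have a pole, the first argument of $Y$ is one of the angles $\theta_j$. Hence

$${\cal B}_{\gamma,ab}\simeq-\frac1{2mt}\sum_{(c,c')}W_{cc'}\,{\rm tr}\,\kappa_{cc'}. \tag{2.12}$$

### 2.4 Triples with $d=1$

The derivative must now act on the second factor in (2.8), so the oscillators cancel. Let $\ell$ be a primitive lattice vector on the invariant line in $D$. An invariant pair $(k,w)$ is determined by $Z=k(\ell)+i\omega(\ell,w)$, and

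$${\cal B}_{\gamma,ab}=\sum_Z\beta(Z)\,q^{|Z|^2/|\ell|^2}. \tag{2.13}$$

Here $\beta(Z)$ is the trace of $\gamma Q^2(-1)^p(p-\frac32)$ over the finitely many oscillator ground states with this value of $Z$.

Choose $\ell'\in\Lambda_6$ with $\omega(\ell,\ell')>0$ and with $g\ell'=\ell'$, respectively $h\ell'=-\ell'$. Such a vector is obtained by summing over an orbit of $g$, respectively $-h$, because $\omega(\ell,\cdot)$ is invariant. Put

$$T=(B+i\omega)(\ell,\ell'),\qquad z_{ab}=z_b(\ell)-z_a(\ell).$$

Modulo integers, $k(\ell)$ is the relative Wilson line plus $B(\ell,w)$. The linear form $(B+i\omega)(\ell,\cdot)$ is invariant and vanishes on $L_a+L_b$. The invariant part of $\mathbb C^3/(L_a+L_b)$ is spanned by $\ell'$. It follows that every $Z-z_{ab}$ is a combination of $1$ and $T$ with real coefficients that are constant in the family.

The coefficients $\beta(Z)$ are periodic under $N(\mathbb Z+T\mathbb Z)$ with $N=|P|$:

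- Take a plane wave on $M$ with $k(\ell)=1$ and form the product of its images under the powers of $\gamma$. Multiplication by this function commutes with $\gamma$ and shifts $Z$ by the order of $\gamma$, which divides $N$.
- The map $\xi(s)\mapsto\xi(s)+(2s-1)\ell'$ on strings commutes with $\gamma$ and fixes both endpoints in $T^6$. It therefore identifies two sectors together with the action of $\gamma$ on their Chan–Paton fibres. It shifts $Z$ by $2T$, and $N$ is even.

The sum (2.13) thus splits into finitely many cosets $S$, each with a constant coefficient $\beta_S$. We write a representative as $Z_S=z_{ab}+N(\rho_1T+\rho_2)$. By Kronecker's limit formulae (A.2), the coset contributes $-\beta_S\Lambda_S$ to the finite part, where

$$\Lambda_S=\begin{cases}\Lambda(Z_S/N\,|\,T),&0\notin S,\\[2pt]\ln\big(2\pi|\ell|^2|\eta(T)|^4/N^2\big),&0\in S,\end{cases}\qquad\Lambda(z|T)=\ln\left|\frac{\vartheta_1(z|T)}{\eta(T)}\right|^2-\frac{2\pi({\rm Im}\,z)^2}{{\rm Im}\,T}. \tag{2.14}$$

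The pole is again given by (2.12). As $t\to0$, the heat kernel on $M$ localises on the fixed circles of $\gamma$. The determinant of $1-r$ on the normal directions cancels between the forms and the Gaussian integral. Each circle then contributes $-\varepsilon_{cc'}W_{cc'}|\ell|\,q^{|w|^2}/\sqrt{2t}$.

For given $(c,c')$, these circles are the solutions $(u,u',\epsilon)\in c\times c'\times\mathbb R$ of $u'-u=i\epsilon\,\ell/|\ell|$ in $F$, and $|w|=m|\epsilon|$. Comparing volumes, their density in $\epsilon$ is $|V_{cc'}|\prod_{\theta_j\ne0}\sin\pi\theta_j/|\ell|$. The Gaussian sum over $\epsilon$ gives (2.12).

Each coset has the pole $|\ell|^2/(2tN^2\,{\rm Im}\,T)$. Comparing the two expressions gives the sum rule

$$\frac{|\ell|^2}{N^2\,{\rm Im}\,T}\sum_S\beta_S=-\frac1m\sum_{(c,c')}W_{cc'}\,{\rm tr}\,\kappa_{cc'}. \tag{2.15}$$

### 2.5 Finiteness and the complete threshold

Let $X_{cc'}$ be any real function that is symmetric in $c$ and $c'$. Exchanging $c$ and $c'$ in the last annulus term of (2.7) gives

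$${\rm Re}\sum_{(\gamma,a,b)}m\sum_{(c,c')}W_{cc'}X_{cc'}=2\,{\rm Re}\sum_{(g,F)}\ \sum_{c,c'\in{\cal C}_F}\big[\bar\chi_2(c)\chi_0(c')-\bar\chi_1(c)\chi_1(c')\big]X_{cc'}. \tag{2.16}$$

Thus branes and crosscaps combine as in the tadpole conditions whenever the Möbius strip has relative weight two.

With the cutoff $t_0/m^2$, the pole (2.12) produces the divergence $-\frac m{2t_0}\sum W_{cc'}\,{\rm tr}\,\kappa_{cc'}$. Since ${\rm tr}\,\kappa_{cc'}$ is linear in $[c']$, the total vanishes by (2.16) and (2.4). The sum of the finite parts is our first result:

$$\boxed{\;\Delta_Q=\frac1{|P|}\sum_{d=0}I_{\gamma,ab}\sum_{\phi_j\ne0}\Big[\tfrac12\ln\hat\Gamma(\phi_j)+E_m(\phi_j,v_j)\Big]-\frac1{|P|}\sum_{d=1}\sum_S\beta_S\,\Lambda_S\;} \tag{2.17}$$

The outer sums run over the triples with the indicated value of $d$. All sums are finite.

For factorisable branes with $v_j\in\{0,\frac12\}$, the annulus terms reproduce those of [1]. Apart from the tilted lattice sums discussed in section 4.1, the Möbius terms exceed those of [1] by the constant $2b^{\cal M}\ln2$, where $b^{\cal M}$ is the Möbius part of $b_Q$. The difference arises because our infrared cutoff is imposed at the same open string proper time in both diagrams.

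## 3 Kähler metrics and the holomorphic gauge kinetic function at one loop

In supergravity the gauge coupling at one loop is [5]

$$\begin{aligned}\frac{16\pi^2}{g_Q^2(\mu)}={}&16\pi^2\,{\rm Re}\,f_Q+b_Q\ln\frac{M_{\rm Pl}^2}{\mu^2}+\big(b_Q+2C({\rm Adj})\big){\cal K}\\&+2C({\rm Adj})\ln g_{Q,\rm tree}^{-2}-2\sum_RC(R)\ln\det K_R.\end{aligned} \tag{3.1}$$

In this section $\doteq$ denotes equality up to a constant on the family.

### 3.1 Tree level data and the matter metrics

Let ${\cal V}$ be the volume of $T^6$ and $\phi_4$ the four-dimensional dilaton. As in [1,3], we have $M_{\rm Pl}^2\propto e^{-2\phi_4}M_s^2$ and ${\cal K}\doteq4\phi_4-\ln{\cal V}$. For a simple factor on stack $a$, we also have $g^{-2}_{Q,\rm tree}\propto e^{-\phi_4}{\cal V}^{-1/2}\,{\rm Vol}\,\Pi_a$.

A massless state is a constant form $\Psi$ on an intersection torus $M\subset\Pi_a\cap\Pi_b$. We expand it in lattice coordinates and in unit-norm Chan–Paton vectors. When the branes move, $M$ moves by a vector $x_{ab}$ with $x_{ab}-x_a\in L_a$ and $x_{ab}-x_b\in L_b$. The quantity

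$${\cal A}_{ab}=\omega(x_b-x_a,\;x_{ab})$$

does not depend on the choice of $x_{ab}$, because $\omega(L_a+L_b,D)=0$. We define a Hermitian form ${\cal N}$ on all massless states, and take for the chiral multiplets

$$\boxed{\;K=\frac{e^{\phi_4}}{\sqrt{\cal V}}\,{\cal N}\Big|_{p=1},\qquad{\cal N}(\Psi,\Psi)=e^{2\pi{\cal A}_{ab}}\prod_{\phi_j\ne0}\hat\Gamma(\phi_j)^{1/2}\int_M|\Psi|^2\;} \tag{3.2}$$

Each factor has a tree level origin. The integral is the Kaluza–Klein norm. The Gamma functions are those of the disc computations, which also cover oblique angles [14].

The exponential generalises the Wilson line factor of [10,11] and is required by holomorphy of the superpotential. Consider a polygonal worldsheet instanton and move the branes along straight lines. An edge with vector $e$ on stack $a$, whose endpoints move by $x$ and $x'$, sweeps out the area $\omega(x_a,e)+\frac12\omega(x_a,x'-x)$. The first term is linear in ${\rm Im}\,z_a$. The second terms add up to $\frac12{\cal A}_{ab}$ for each corner. The non-holomorphic part of $e^{-2\pi\,{\rm Area}}$ is therefore $\prod e^{-\pi{\cal A}_{ab}}$, and this is supplied by the normalisation factors $K^{-1/2}$.

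We now insert these data into (3.1). All explicit dependence on $\phi_4$ and ${\cal V}$ cancels. Conjugation exchanges $a$ and $b$, sends $p\to3-p$, replaces each non-zero $\phi_j$ by $1-\phi_j$, reverses the sign of ${\cal A}_{ab}$ and acts on forms by the Hodge star. It therefore replaces ${\cal N}$ by its dual. For $p=0$ we have ${\cal N}={\rm Vol}\,\Pi_a$. Equating (3.1) with (2.6) thus gives

$$16\pi^2\big({\rm Re}\,f_Q-g^{-2}_{Q,\rm tree}\big)\doteq\Delta_Q-{\cal T},\qquad{\cal T}=\frac1{|P|}\sum_\gamma{\rm Tr}_{\rm massless}\big[\gamma\,Q^2(-1)^p\ln{\cal N}\big], \tag{3.3}$$

where ${\cal N}$ is measured relative to its value at the reference configuration. The combination $\Delta_Q-{\cal T}$ is a string analogue of the Ray–Singer metric [9,15].

### 3.2 Matching with the string computation

Write the metric on $D$ as $e^X$ relative to its reference value. The symmetric matrix $X$ commutes with $r$, and we denote the joint eigenvalues by $(X_j,u_j)$. The alternating trace of $r$ times the logarithm of the Kaluza–Klein norm is

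$$\frac{d}{d\epsilon}\prod_j\big(e^{\epsilon X_j/2}-u_j\,e^{-\epsilon X_j/2}\big)\Big|_{\epsilon=0}.$$

For $d\ge2$ this vanishes. For $d=0$ it is proportional to $\sum_jX_j\frac{1+u_j}{1-u_j}$, which vanishes because conjugate eigenvalues have equal $X_j$. For $d=1$ it equals $X_1\prod_{j>1}(1-u_j)$ with $X_1\doteq\ln|\ell|^2$, while the corresponding factor in $\beta(0)$ is $-\prod_{j>1}(1-u_j)$.

The other factors of ${\cal N}$ do not depend on the form degree. They multiply the index, which is zero unless $d=0$. Hence

$$|P|\,{\cal T}\doteq\sum_{d=0}I_{\gamma,ab}\Big[\tfrac12\sum_{\phi_j\ne0}\ln\hat\Gamma(\phi_j)+2\pi{\cal A}_{ab}\Big]-\sum_{d=1}\beta(0)\ln|\ell|^2. \tag{3.4}$$

All Gamma functions and all logarithms of lengths therefore cancel between (2.17) and (3.4). Three kinds of terms remain.

**Terms linear in the angles.** These are the $E_m$. For $n=1$, let $\pi\vartheta_c$ be the angle between the circle $c$ and a fixed lattice direction of $F$, chosen continuously in the family. Let $j=1$ label the direction along $F$. Then $\phi_1\doteq m(\vartheta_{c'}-\vartheta_c)$.

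For the annulus, the eigenvalues of $r$ are $(1,e^{\pm2\pi iv_g})$. Since $\sum_j\phi_j$ is constant, (2.11) gives $\sum_jE_1\doteq-\frac12\phi_1\ln\delta(v_g)$.

For a Möbius strip with $r^2=1$, each direction gives $\phi_j\ln2$ up to a constant, so the sum is constant. Otherwise $r$ has eigenvalues $(\pm1,e^{\pm2\pi iv})$ with $2v\notin\mathbb Z$, and $\phi_2=\phi_3$. The duplication formula for $\psi$ gives $\delta(v)\delta(v+\frac12)=16\,\delta(2v)^2$. Therefore

$$\sum_jE_2\doteq(\phi_1+2\phi_2)\ln2+\phi_2\ln\delta(2v)\doteq-\tfrac12\phi_1\ln\delta(2v).$$

Since $2v$ is the twist of $g=h^2$, all cases take the form

$$I_{\gamma,ab}\sum_jE_m\doteq-\frac m2\,\ln\delta(v_g)\sum_{(c,c')}W_{cc'}\,(c\cdot c')\,(\vartheta_{c'}-\vartheta_c). \tag{3.5}$$

The right-hand side is zero for $n=3$, where $\delta=1$, and for $d\ge1$, where $c\cdot c'=0$.

**Terms quadratic in the displacements.** Define the symmetric function

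$$X_{cc'}=\kappa_{cc'}(x_c,x_c)+\kappa_{cc'}(x_{c'},x_{c'})-2\kappa_{cc'}(x_c,x_{c'}).$$

For $d=0$ the quadratic term in $|P|(\Delta_Q-{\cal T})$ is $-2\pi I_{\gamma,ab}{\cal A}_{ab}$. By averaging we may choose $x_{ab}$ invariant under $\gamma$, so that it is the displacement of $c\cap c'$. Then

$${\cal A}_{ab}=m\,\omega(x_{c'}-x_c,\,x_{ab}),$$

where for $m=2$ we used $\omega(hx_a,x_{ab})=-\omega(x_a,x_{ab})$. In the $j$-th plane the vector $x_{ab}-x_c$ is real and equals ${\rm Im}\big(e^{-i\pi\theta_j}(x_c-x_{c'})_j\big)/\sin\pi\theta_j$. Substituting this and comparing with (2.3) gives $(c\cdot c')\,{\cal A}_{ab}=mX_{cc'}$.

For $d=1$ we use theta functions with characteristics and define

$$\Theta_S=\frac{\vartheta\!\left[{1/2+\rho_1\atop1/2+\rho_2}\right](z_{ab}/N\,|\,T)}{\eta(T)}\quad(0\notin S),\qquad\qquad\Theta_S=\frac{\eta(T)^2}N\quad(0\in S).$$

For $0\notin S$, equation (2.14) becomes

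$$\Lambda_S=\ln|\Theta_S|^2-\frac{2\pi({\rm Im}\,z_{ab})^2}{N^2\,{\rm Im}\,T}.$$

If some coset contains $0$, then $z_{ab}$ vanishes throughout the family, so the last term may be included for that coset too.

Take $e_1=\ell/|\ell|$. Then ${\rm Im}\,z_{ab}=m|\ell|\,{\rm Im}(x_{c'}-x_c)_1$, and (2.3) reduces to $\kappa_{cc'}(x,x')={\rm tr}\,\kappa_{cc'}\,{\rm Im}\,x_1\,{\rm Im}\,x_1'$. The sum rule (2.15) now shows that, for $d=1$ as for $d=0$, the quadratic term of a triple is

$$-2\pi m\sum_{(c,c')}W_{cc'}X_{cc'}. \tag{3.6}$$

For $d\ge2$ this expression vanishes, because $\kappa_{cc'}=0$.

**Holomorphic terms.** What is left of $\Delta_Q-{\cal T}$ is $16\pi^2\,{\rm Re}\,f_Q^{\text{1-loop}}$, with

$$\boxed{\;f_Q^{\text{1-loop}}=-\frac1{8\pi^2|P|}\sum_{d=1}\sum_S({\rm Re}\,\beta_S)\,\ln\Theta_S\;} \tag{3.7}$$

The eigenvalues of $\gamma$ are roots of unity, so the $\beta_S$ are constant in the family. Hence (3.7) is a holomorphic function of the Kähler moduli and of the variables (2.1) alone.

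### 3.3 One-loop redefinition of the closed string moduli

Both (3.5) and (3.6) carry the weight $m$ that (2.16) requires. Their contribution to $\Delta_Q-{\cal T}$ is therefore

$$-\frac1{|P|}{\rm Re}\sum_{(g,F)}\sum_{c,c'}\big[\bar\chi_2(c)\chi_0(c')-\bar\chi_1(c)\chi_1(c')\big]\Big[\ln\delta(v_g)\,(c\cdot c')(\vartheta_{c'}-\vartheta_c)+4\pi X_{cc'}\Big]. \tag{3.8}$$

The terms containing $\vartheta_c$ or $\kappa_{cc'}(x_c,x_c)$ are linear in $[c']$, so they vanish by (2.4). In the $\bar\chi_1\chi_1$ part, the terms containing $\vartheta_{c'}$ or $\kappa_{cc'}(x_{c'},x_{c'})$ vanish in the same way.

To write the remaining terms, define on each $F$

$$\Pi_Q=\sum_c\bar\chi_2(c)\,[c],\qquad\alpha_k=\sum_c\chi_k(c)\,\iota_{x_c}[c].$$

Together with (3.3) and (3.7), this gives our second result. *In every family described in section 2.1, for every simple gauge factor and every massless $U(1)$, the string coupling has the form (3.1) with the Kähler metrics (3.2) and*

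$$\boxed{\;{\rm Re}\,f_Q\doteq\frac1{g^2_{Q,\rm tree}}+\frac{\Upsilon(\Pi_Q)}{16\pi^2}+{\rm Re}\,f_Q^{\text{1-loop}}+\frac{{\cal R}_Q}{16\pi^2}\;} \tag{3.9}$$

*where*

$$\Upsilon(\Pi)=-\frac1{|P|}{\rm Re}\sum_{(g,F)}\sum_{c}\chi_0(c)\Big[\vartheta_c\ln\delta(v_g)\,\langle\Pi,[c]\rangle+4\pi\,\langle\iota_{x_c}\Pi,\;\omega\wedge\iota_{x_c}[c]\rangle\Big], \tag{3.10}$$

$${\cal R}_Q=\frac{8\pi}{|P|}{\rm Re}\sum_{(g,F)}\Big[\langle\bar\alpha_2,\omega\wedge\alpha_0\rangle-\langle\bar\alpha_1,\omega\wedge\alpha_1\rangle\Big]. \tag{3.11}$$

The linear functional $\Upsilon$ does not depend on $Q$. The tree level gauge kinetic function is also a linear functional ${\cal U}(\Pi_Q)$ of the RR charge. Its coefficients are the dilaton and the bulk and twisted complex structure moduli. A single redefinition ${\rm Re}\,\hat{\cal U}={\rm Re}\,{\cal U}+\Upsilon/16\pi^2$ therefore absorbs (3.10) for all gauge factors at once. Whenever ${\cal R}_Q=0$, we obtain the holomorphic function

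$$f_Q\doteq\hat{\cal U}(\Pi_Q)+f_Q^{\text{1-loop}}. \tag{3.12}$$

The remainder vanishes identically if the brane positions are held fixed in lattice coordinates, and in particular for rigid branes. It also vanishes for moving branes if $\alpha_0=0$ on every $F$ and, in the case of a $U(1)$, $\alpha_1=0$.

The form $\alpha_0$ is the harmonic part of the chain swept out by the total brane charge. For $F=T^6$, its vanishing is the linear equivalence condition that [16] derived from supersymmetry of the backreacted RR two-form flux. For $n=1$ it is the twisted analogue of that condition.

The first term of (3.10) extends the redefinition proposed in [3] to all twists and to twisted crosscaps. Vanishing angles and orbifold images cause no obstruction: the former are included in (3.5), and each image cycle enters with its own angle. The second term extends the Wilson line shifts of [11] to oblique branes and to the twisted moduli.

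## 4 Examples on factorisable tori

### 4.1 The Möbius strip on a tilted two-torus

Let $T^2_{(i)}$ be spanned by a real vector $\ell$ and by $\ell_0=b_i\ell+iv/|\ell|$, where $v$ is the area and $b_i\in\{0,\frac12\}$. Let $h$ act on it by complex conjugation, and put $T=(B+i\omega)(\ell,\ell_0)$. Take a brane parallel to $\ell$, with displacement $\sigma$ and Wilson line $\tau$ measured in half-periods. The strings to its image have

$$Z=z+k+lT,\qquad z=\tau+\sigma T,\qquad k,l\in\mathbb Z.$$

The image under $h$ of a straight string of winding $l$ must be translated by $l\ell_0$ to start on the same copy of the brane. This moves it along the brane by $lb_i\ell$. On a plane wave of momentum $k$ the translation gives a phase, so

$$\beta(Z)=\beta_0\,(-1)^{2b_ikl}, \tag{4.1}$$

where $\beta_0$ is the coefficient at $k=l=0$. Such signs are known in toroidal vacuum amplitudes [17]. The thresholds of [1,4] retain only even $l$ on a tilted torus.

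For $b_i=\frac12$, equation (4.1) is the full lattice sum minus twice the sum over odd $k$ and $l$. Absorbing the factor $1/|P|$ and the sum over images into $\beta_0$, we find

$$\Delta^{\cal M}=-\beta_0\Big[\Lambda(z|T)-2\,\Lambda\Big(\frac{z+1+T}2\,\Big|\,T\Big)\Big]. \tag{4.2}$$

For $\sigma,\tau\in\{0,1\}$ the massless state has $(k,l)=(-\tau,-\sigma)$. Hence $b^{\cal M}=(-1)^{2b_i\sigma\tau}\beta_0$, which is the sign conjectured in [8]. Using the second line of (2.14) for the sums that contain this state gives

$$\Delta^{\cal M}=-b^{\cal M}\ln\big(2\pi|\ell|^2|\Theta|^2\big),\qquad\delta f=-\frac{b^{\cal M}}{8\pi^2}\ln\Theta,$$

with the following functions of $T$ on the tilted torus.

| $(\sigma,\tau)$ | $b^{\cal M}/\beta_0$ | $\Theta$ | $\Delta^{\cal M}/b^{\cal M}$ at large $v$ |
|---|---|---|---|
| $(0,0)$ | $+1$ | $\eta^4/\vartheta_3^2$ | $2\pi v/3$ |
| $(0,1)$ | $+1$ | $\eta^4/\vartheta_4^2$ | $2\pi v/3$ |
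| $(1,0)$ | $+1$ | $\eta^4/\vartheta_2^2$ | $-\pi v/3$ |
| $(1,1)$ | $-1$ | $\eta^2/4$ | $\pi v/3$ |

Reference [1] uses $\Theta\propto\eta(2T)^2$ in all four cases. For $\sigma=0$ this has the correct leading term, but it misses corrections of order $e^{i\pi T}$. For $\sigma=1$ the leading term itself changes.

### 4.2 Parallel branes and the Standard Model on $T^6/\mathbb Z_6'$

For a factorisable brane with one-cycle lengths $R_i$, equation (3.2) gives ${\cal N}=R_jR_k/R_i$ for the chiral field polarised along $T^2_{(i)}$. This holds in every gauge representation. For bifundamentals on parallel rigid branes it confirms the metric of [3], rather than the expression ${\cal N}\propto R_i$ that replaced it in [1].

The colour stack of the $T^6/\mathbb Z_6'$ model in [1] is parallel to one of its orientifold images. It is perpendicular to the two relevant O6-planes on $T^2_{(2)}$. It has $\sigma=\tau=1$ both on the tilted torus $T^2_{(1)}$ and on the untilted torus $T^2_{(3)}$.

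In this sector the annulus contributes $2N_a$ to $b_Q$, from a lattice sum on $T^2_{(2)}$. The two Möbius strips have lattice sums on $T^2_{(1)}$ and $T^2_{(3)}$, each with $\beta_0=-4$. By (4.1) they contribute $+4$ and $-4$. The matter is thus a vector-like pair of symmetrics polarised along $T^2_{(3)}$ and a vector-like pair of antisymmetrics polarised along $T^2_{(1)}$. The lengths in the threshold are

$$-2N_a\ln R_2^2-4\ln R_1^2+4\ln R_3^2=-2\Big[(N_a+2)\ln\frac{R_1R_2}{R_3}+(N_a-2)\ln\frac{R_2R_3}{R_1}\Big].$$

The right-hand side is exactly the contribution of the metrics (3.2). The logarithm of radii that [1] had to place in $f_{SU(3)}$ is absent.

## 5 Examples on $T^6/\mathbb Z_7$ and $T^6/A_4$

### 5.1 The $\mathbb Z_7$ orientifold

Orientifolds of this type were introduced in [18]. Let $\Lambda_6=\mathbb Z[\zeta]$ with $\zeta=e^{2\pi i/7}$, embedded in $\mathbb C^3$ by $\zeta\mapsto(\zeta,\zeta^2,\zeta^4)$. The group $P$ is generated by multiplication by $\zeta$ and by complex conjugation.

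Conjugation permutes the basis $\zeta,\dots,\zeta^6$ freely, so each of the seven O6-planes is connected. Four branes on each plane solve (2.4) and give the gauge group $SO(4)$. Two different planes meet once, because $1$ and $\zeta^k$ generate $\mathbb Z[\zeta]$ over its real subring.

The $aa$ strings have $d=3$ and do not contribute. The intersections give three antisymmetric multiplets, each with angles $\{\frac17,\frac27,\frac47\}$. In the Möbius strip $r$ has eigenvalues $(1,1,-1)$, so $\sum_jE_2=0$. Equation (2.17) gives

$$\Delta_Q=-b_Q\ln\frac{\Gamma(\frac17)\,\Gamma(\frac27)\,\Gamma(\frac47)}{\Gamma(\frac37)\,\Gamma(\frac57)\,\Gamma(\frac67)},\qquad b_Q=3C({\rm Adj}).$$

There are no triples with $d=1$, so $f_Q^{\text{1-loop}}=0$.

### 5.2 A non-Abelian orientifold with twisted crosscaps

Take three copies of a rectangular two-torus with real period $R$ and Kähler modulus $T$. Let $A_4$ act by even sign changes and cyclic permutations, and adjoin complex conjugation, so that $|P|=24$.

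The $\mathbb Z_2\times\mathbb Z_2$ subgroup admits the model with gauge group $USp(16)^4$ [19]. It has three antisymmetrics for each factor and one bifundamental for each pair of factors. The Chan–Paton space of the stack on the real three-torus is ${\bf 2}\otimes{\bf 16}$.

Let the cyclic permutation act on the ${\bf 2}$ by an $SU(2)$ matrix of order three that permutes the Pauli matrices. Let it act on the ${\bf 16}$ by ${\rm diag}(e^{2\pi i/3}{\bf 1}_8,e^{-2\pi i/3}{\bf 1}_8)$. The brane circle in its fixed two-torus then has $\chi_0=(-1)(-8)=8$.

An element $h$ of order six fixes two circles parallel to it. On the real Chan–Paton space, $h$ acts on matrices as minus the transpose combined with a rotation, with trace $-{\rm tr}\,h^2$. Each of the two circles therefore has $\chi_0=-4$, and (2.4) holds.

The gauge group is $U(8)\times USp(16)$. The matter charged under $SU(8)$ consists of one adjoint, ${\bf 28}+\overline{\bf 28}$ and $({\bf 8}+\bar{\bf 8},{\bf 16})$. With $C({\bf 8})=\frac12$ this gives $b_Q=-24+8+6+16=6$.

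All non-vanishing traces have $d=1$ and constant $\beta(Z)$:

| Elements | Squared length of $\ell$ | Values of $Z$ | Contribution to $b_Q$ |
|---|---|---|---|
| $\mathbb Z_2\times\mathbb Z_2$ orientifold subgroup | $R^2$ | $\mathbb Z+T\mathbb Z$ | $12$ |
| order three (annulus) | $3R^2$ | $3(\mathbb Z+T\mathbb Z)$ | $-8$ |
| order six (Möbius strip) | $3R^2$ | $3(\mathbb Z+T\mathbb Z)$ | $+2$ |

The first entry is one third of the coefficient $36$ of the parent model. The other two are $\frac8{24}(-3)W$, where $\chi_2=\frac12$ gives $W=8$ and $W=-2$. The sum reproduces $b_Q=6$. The twisted divergences cancel, since $-8+4\cdot2=0$. The threshold and the gauge kinetic function are

$$\Delta_{SU(8)}=-6\ln\big(6\pi R^2|\eta(T)|^4\big),\qquad f^{\text{1-loop}}_{SU(8)}\doteq-\frac3{2\pi^2}\ln\eta(T).$$

As a check of (3.4), all matter has ${\cal N}\propto R$ and the vector multiplet has ${\cal N}=R^3$. Thus ${\cal T}\doteq(48-60)\ln R$, which is the $R$-dependence of $\Delta_{SU(8)}$.

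## 6 Conclusions and Outlook

We have obtained the one-loop gauge thresholds of flat special Lagrangian D6-branes for arbitrary lattices and finite orientifold groups, and separated them into Kähler metrics, a holomorphic function and a shift of the closed string moduli. The same identity (2.16) controls the ultraviolet divergence, the terms linear in the angles and the terms quadratic in the positions. In each case the Möbius strip enters with the relative weight that RR tadpole cancellation requires. The only term left over is the remainder (3.11), which vanishes under linear equivalence.

The matching has the usual limitations. It tests the metrics (3.2) only through their determinants. It does not exclude the known rescalings of chiral fields that are compensated by further shifts of the closed string moduli [2,3]. The shift (3.10) is inferred from the gauge couplings, and a direct computation from closed string amplitudes would be an independent check. Coisotropic D8-branes, asymmetric orbifolds and $B$-fields that are invariant only up to an integer shift are not covered.

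The table in section 4.1 changes the leading volume dependence of the thresholds for displaced branes on tilted tori. Estimates of gauge couplings in $\mathbb Z_6$, $\mathbb Z_6'$ and $\mathbb Z_2\times\mathbb Z_6^{(\prime)}$ models that use the earlier lattice sums should therefore be revisited.

## A The proper time integrals

Suppose that ${\cal B}(t)\to\beta$ exponentially as $t\to\infty$, and that ${\cal B}=c/t+O(t)$ as $t\to0$. Define by analytic continuation

$$\zeta_{\cal B}(s)=\frac1{\Gamma(s)}\int_0^\infty dt\,t^{s-1}\,({\cal B}-\beta).$$

Splitting the integral at $t=1$ and expanding at $s=0$ gives $\zeta_{\cal B}(0)=-\beta$. Up to terms that vanish when the cutoffs are removed, it also gives

$$\int_{t_0}^{t_1}\frac{dt}t\,{\cal B}=\frac c{t_0}+\beta\,(\ln t_1+\gamma_E)+\zeta'_{\cal B}(0). \tag{A.1}$$

The finite part in (2.6) is therefore $\zeta'_{\cal B}(0)$.

**Oscillator sums.** Termwise integration of $Y$ gives

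$$\zeta_Y(s)=-C_v(s)\big[\zeta(s,\phi)-\zeta(s,1-\phi)\big],\qquad C_v(s)=\sum_{k\ge1}\frac{\cos2\pi kv}{(2\pi k)^s}.$$

By Lerch's formula, the bracket equals $1-2\phi+s\ln\hat\Gamma(\phi)+O(s^2)$. For $0<v<1$, Hurwitz's functional equation gives

$$C_v(s)=\frac{\zeta(1-s,v)+\zeta(1-s,1-v)}{4\,\Gamma(s)\cos(\pi s/2)}=-\frac12+\frac s4\ln\delta(v)+O(s^2).$$

The expansion also holds for $v=0$, where $C_0(s)=(2\pi)^{-s}\zeta(s)$.

We find $\zeta_Y(0)=\frac12-\phi$, which shows that $Y$ has no constant term at small $t$. The only pole of $\zeta_Y$ is at $s=1$ for $v\in\mathbb Z$. There the bracket equals $\pi\cot\pi\phi$, so $c=-\frac12\cot\pi\phi$. Finally,

$$\zeta_Y'(0)=\tfrac12\ln\hat\Gamma(\phi)+E_1(\phi,v).$$

For the Möbius strip, the replacement $t\to2t$ in (2.10) adds $(\phi-\frac12)\ln2$ to the finite part. This is cancelled by Legendre's duplication formula,

$$\hat\Gamma\big(\tfrac\phi2\big)\,\hat\Gamma\big(\tfrac{1+\phi}2\big)=2^{1-2\phi}\,\hat\Gamma(\phi).$$

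The remaining terms are $E_1(\frac\phi2,v)+E_1(\frac{1+\phi}2,v+\frac12)=E_2(\phi,v)$, which proves (2.11).

**Lattice sums.** Kronecker's limit formulae, in the form used in [15], state that

$$\frac d{ds}{\sum_{k,l}}'\,|z+k+lT|^{-2s}\Big|_{s=0}=\begin{cases}-\Lambda(z|T),&z\notin\mathbb Z+T\mathbb Z,\\[2pt]-\ln\big(4\pi^2|\eta(T)|^4\big),&z=0,\end{cases} \tag{A.2}$$

where the prime omits a vanishing term. At $s=0$ the sum itself equals $0$ in the first case and $-1$ in the second. Multiplying it by $(2\pi N^2/|\ell|^2)^{-s}$ and using (A.1) gives (2.14).
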